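\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}
\newcommand{\osdiam}{\overrightarrow{\mathrm{sdiam}}}

\begin{document}

\title{A short proof of the sharp bound on the oriented diameter\\ of graphs with given domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurz and L\"atsch conjectured, and Wang and Chen proved, that every connected bridgeless graph with domination number $\gamma$ has an orientation of diameter at most $\lceil\frac{7\gamma+1}{2}\rceil$. We give a short self-contained proof. Using a classical lemma of Giles and Seymour, we either find an easily oriented subgraph that can be contracted, or span the dominating set by a tree of six-vertex graphs. The resulting orientation also has strong diameter at most $7\gamma-1$. Both bounds are sharp.
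\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. \emph{Bridgeless} means connected and without a cut edge. In an orientation of a graph, $\partial(u,v)$ denotes the length of a shortest directed path from $u$ to $v$. The orientation is \emph{strong} if all these distances are finite, and its \emph{diameter} is the largest of them. By a theorem of Robbins \cite{R}, the graphs with a strong orientation are exactly the bridgeless ones. The \emph{oriented diameter} $\odiam(G)$ is the least diameter of a strong orientation of $G$.

Chv\'atal and Thomassen \cite{CT} showed that the largest oriented diameter of a bridgeless graph of diameter $d\ge2$ lies between $\frac12d^2+d$ and $2d^2+2d$. Ai et al.\ \cite{A} have recently shown that the lower bound is correct up to an additive constant.

Our parameter is the \emph{domination number} $\gamma(G)$, the least size of a \emph{dominating set}, that is, a set containing a neighbour of every vertex outside it. Fomin, Matamala, Prisner and Rapaport \cite{FM} proved $\odiam(G)\le 9\gamma(G)-5$, and this was later improved as follows.

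\begin{thm}[Kurz and L\"atsch \cite{KL}]
Every bridgeless graph $G$ satisfies $\odiam(G)\le4\gamma(G)$.
\end{thm}

Kurz and L\"atsch conjectured that the following graphs $G_\gamma$ are extremal. Take vertices $x_1,\dots,x_\gamma$. For each $i<\gamma$, join $x_i$ to $x_{i+1}$ by a copy of the kite in Figure~\ref{fig}, using four new vertices. Then attach one new triangle at $x_1$ and another at $x_\gamma$. The closed neighbourhoods of the $x_i$ partition the vertex set, so $\gamma(G_\gamma)=\gamma$. In a strong orientation every block is a directed cycle, so $\partial(x_1,x_\gamma)+\partial(x_\gamma,x_1)=7(\gamma-1)$. The two end triangles add $4$ to the larger summand, and hence $\odiam(G_\gamma)\ge\lceil\frac{7\gamma+1}{2}\rceil$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 c/.style={circle,fill,inner sep=2.2pt},
 l/.style={circle,draw,inner sep=2pt}]
\node[c,label=left:$x$] (x) at (0,0) {};
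\node[l,label=above:$a$] (a) at (1,0.7) {};
\node[l,label=below:$a'$] (aa) at (1,-0.7) {};
\node[l,label=above:$b$] (b) at (2.3,0.7) {};
\node[l,label=below:$b'$] (bb) at (2.3,-0.7) {};
\node[c,label=right:$y$] (y) at (3.3,0) {};
\draw (x)--(a)--(b)--(y)--(bb)--(aa)--(x);
\node[c,label=left:$x$] (X) at (6,0) {};
\node[l,label=above:$a$] (A) at (7,0.7) {};
\node[l,label=below:$a'$] (AA) at (7,-0.7) {};
\node[l,label=below:$b$] (B) at (8,0) {};
\node[l,label=above:$b'$] (BB) at (8.8,0.7) {};
\node[c,label=right:$y$] (Y) at (9.6,0) {};
\draw (X)--(A)--(B)--(AA)--(X);
\draw (B)--(Y)--(BB)--(B);
\end{tikzpicture}
\caption{A hexagon and a kite joining $x$ to $y$.}
\label{fig}
\end{figure}

Wang and Chen settled the conjecture. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Wang and Chen \cite{WC}]\label{main}
If a bridgeless graph $G$ has a dominating set of size $\gamma$, then $\odiam(G)\le\lceil\frac{7\gamma+1}{2}\rceil$. Equality holds for $G_\gamma$.
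\end{thm}

As in \cite{WC}, we use induction and contract a subgraph containing several vertices of the dominating set. In \cite{WC} this subgraph is a largest ``alternative subgraph''. Its existence is shown by contracting a sequence of cycles and restoring them in reverse order, and separate case analyses are then needed for alternative subgraphs on $6$, $9$ and $12$ vertices. We work with a much narrower class, the \emph{necklaces}. They are found by one application of a lemma of Giles and Seymour (Lemma~\ref{GS}), and all necklaces with at least three dominating vertices are handled by one count (Lemma~\ref{red}). These two steps are the contribution of this note.

The other ingredients come from earlier work, and we reprove what we use. The normal form of Section~2 and the two graphs in Figure~\ref{fig} appear in \cite{KL}. The extension of an orientation to the remaining dominated vertices goes back to Fomin et al.\ (see \cite{FM,KL}). The contraction step is that of \cite{WC}, where the subgraphs in Lemma~\ref{red}(b) are also contracted, after being listed and oriented one by one.

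The \emph{strong distance} of two vertices in a strong digraph is the least number of arcs in a strong subdigraph containing both \cite{CER}. Its maximum over all pairs is the \emph{strong diameter}, and $\osdiam(G)$ is the least strong diameter of a strong orientation of $G$. The orientation that we construct also gives the second theorem of \cite{WC}.

\begin{thm}[Wang and Chen \cite{WC}]\label{main2}
If a bridgeless graph $G$ has a dominating set of size $\gamma$, then $\osdiam(G)\le7\gamma-1$. Equality holds for $G_\gamma$.
\end{thm}

\section{Unavoidable necklaces in a standard pair $(G,D)$}

Call $(G,D)$ \emph{standard} if $G$ is bridgeless, $D$ is an independent set, and every vertex $v\notin D$ has exactly one neighbour $f(v)$ in $D$. The vertices of $D$ are \emph{centres}. A vertex $v\notin D$ is a \emph{leaf} of the centre $f(v)$, whatever its degree, and $vf(v)$ is its \emph{spoke}. Every edge that is not a spoke joins two leaves.

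It suffices to prove the upper bounds for standard pairs. Indeed, given any dominating set $D$, choose a neighbour $f(v)\in D$ of each $v\notin D$. On every edge not of the form $vf(v)$, insert one new vertex next to each end that lies in $D$. The new pair is standard. A strong orientation of it turns each subdivided edge into a directed path, and so orients the original graph with no larger distances or strong distances. From now on $(G,D)$ is standard.

\begin{definition}
Let $x,y$ be distinct centres, with distinct leaves $a,a'$ of $x$ and $b,b'$ of $y$. A \emph{gadget on} $\{x,y\}$ is a subgraph of $G$ that is either a \emph{hexagon} $xabyb'a'x$, or a \emph{kite}, the union of the cycles $xaba'x$ and $byb'b$. A \emph{cell} is a gadget or a triangle through a centre. The graph $\mathcal G$ has vertex set $D$, and $xy$ is an edge of $\mathcal G$ if there is a gadget on $\{x,y\}$.
\end{definition}

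\begin{definition}
For leaves $s$ and $t$, an \emph{$(s,t)$-bead} is one of the following:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a path $sxt$, where $x$ is a centre and $s\ne t$;
\item a triangle through $s$ and its centre, where $s=t$;
\item a gadget containing $s$ and $t$, which may be equal.
\end{itemize}
An \emph{$(s,t)$-string} consists of vertex-disjoint $(s_i,t_i)$-beads $B_1,\dots,B_n$ with $s_1=s$ and $t_n=t$, together with edges $t_is_{i+1}$ of $G$ for $1\le i<n$. A \emph{necklace} is an $(s,t)$-string together with an edge $ts$ of $G$ that is not in the string.
\end{definition}

A bead consists of its centres and two leaves of each. So beads with no common centre are disjoint, and a necklace has three times as many vertices as centres. We also note:
\begin{equation}\label{small}
\text{the vertices of a necklace with at most two centres lie in one cell.}
\end{equation}
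Indeed, a single bead is either a cell or a path that closes to a triangle. Two paths form a hexagon, and a path and a triangle form a kite. Two triangles would need parallel edges.

The next lemma is due to Giles and Seymour \cite{S}. It is equivalent to Kotzig's theorem on graphs with a unique perfect matching (see \cite{Sz}). We include the usual proof by shrinking a blossom.

\begin{lem}[Giles and Seymour]\label{GS}
Let $M$ be a loopless bridgeless multigraph with at least two vertices, and for each vertex $v$ let $\phi(v)$ be an edge incident with $v$. Then some cycle $Z$ of $M$ contains $\phi(v)$ for all $v\in V(Z)$.
\end{lem}

\begin{proof}
We use induction on $|V(M)|$. Take a longest path $v_0\cdots v_m$ that contains $\phi(v_j)$ for all $j<m$. Let $e$ be an edge at $v_m$ that is not on the path, with $e=\phi(v_m)$ if possible. By maximality the other end of $e$ is some $v_i$. The cycle $C$ formed by $v_i\cdots v_m$ and $e$ contains $\phi(v_j)$ for all $j>i$, so we are done unless $\phi(v_i)=v_{i-1}v_i$.

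In that case contract $C$ to a vertex $c$, delete loops, and put $\phi(c)=\phi(v_i)$. Induction gives a cycle $Z$ in the smaller multigraph, and we may assume $c\in V(Z)$. The two edges of $Z$ at $c$ are $\phi(v_i)$ and an edge with an end $v\in V(C)$. If $v=v_i$, then $Z$ is already a cycle of $M$. Otherwise complete it by the $v_i$--$v$ path of $C$ that contains $\phi(v)$.
\end{proof}

\begin{lem}\label{string}
Let $s,t$ be leaves whose centres lie in the same component $X$ of $\mathcal G$. If $s\neq t$, or if $s=t$ lies in a cell, then there is an $(s,t)$-string with all its centres in $X$, each of whose edges is a spoke or an edge of a cell.
\end{lem}

\begin{proof}
If $s=t$ lies in a cell, that cell is the string. For the other case, call two leaves \emph{compatible} unless they are equal and lie on no triangle through their centre. We show by induction on $p$ that if $s,t$ are compatible and $x_0\cdots x_p$ is a path in $\mathcal G$ from $f(s)$ to $f(t)$, then there is such a string with all its centres on this path. For $p=0$, a path or a triangle is the required bead.

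Let $p\ge1$, and let $\Gamma$ be a gadget on $\{x_0,x_1\}$. If $\Gamma$ contains both $s$ and $t$, it is an $(s,t)$-bead, so suppose it contains at most one of them. Two edges of $\Gamma$ join a leaf of $x_0$ to a leaf of $x_1$. They are disjoint, or they meet at the cut vertex of a kite, which is compatible with every leaf. Hence one of them is an edge $ab$ in which the leaf $a$ of $x_0$ is compatible with $s$ and the leaf $b$ of $x_1$ is compatible with $t$. Use $ab$ to join an $(s,a)$-bead whose only centre is $x_0$ to the $(b,t)$-string given by induction for $x_1\cdots x_p$.
\end{proof}

\begin{lem}\label{structure}
If $\mathcal G$ is disconnected, then $G$ contains a necklace with at least three centres.
\end{lem}

\begin{proof}
For each component $X$ of $\mathcal G$, let $K_X$ consist of the centres in $X$ and the vertices of all cells through them. These sets are disjoint and induce connected subgraphs. Contract each of them and delete loops, obtaining a bridgeless multigraph $M$ with at least two vertices. The uncontracted vertices are the leaves that lie in no cell; call them \emph{free}. Apply Lemma~\ref{GS}, with $\phi(v)$ the spoke of $v$ when $v$ is free and arbitrary otherwise, to get a cycle $Z$.

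The only spokes left in $M$ are those of free leaves, and a free leaf on $Z$ is incident with one spoke and one non-spoke of $Z$. So $Z$ has edges that are not spokes. List them in cyclic order, as edges of $G$, as $t_1s_2,t_2s_3,\dots,t_ns_1$, where $n\ge1$. Between $s_i$ and $t_i$ the cycle passes through exactly one contracted set $K_{X_i}$, and each of $s_i,t_i$ either lies in $K_{X_i}$ or is a free leaf of a centre in $X_i$. The components $X_i$ are distinct. If $s_i=t_i$, this leaf is not free, so it lies in a cell. Thus Lemma~\ref{string} gives disjoint $(s_i,t_i)$-strings for $1\le i\le n$.

No listed edge has both ends in one cell, since it would then have been deleted as a loop. So the listed edges are not in the strings, and they join the strings into a necklace. By \eqref{small}, this necklace has at least three centres.
\end{proof}

\section{Oriented diameter and domination number}

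Put $w(v)=0$ if $v$ is a centre and $w(v)=1$ if $v$ is a leaf.

The strong orientations of a gadget on $\{x,y\}$ are those in which each of its cycles is directed. In any of them all distances are at most $5$, one of $\partial(x,y)$ and $\partial(y,x)$ equals $3$, and the other is $3$ or $4$.

\begin{lem}\label{gadget}
Let $\Gamma$ be a gadget on $\{x,y\}$ and let $a$ be a leaf of $y$ in $\Gamma$. Then $\Gamma$ has a strong orientation with $y\to a$ in which $x$ reaches $y$ or $a$ in at most three steps.
\end{lem}

\begin{proof}
Direct the cycle through $y$ so that $y\to a$. This settles the hexagon, so let $\Gamma$ be a kite with cut vertex $c$. If $x$ is on the triangle, direct the triangle so that $x\to c$; then $\partial(x,y)=3$. If $x$ is on the $4$-cycle, then $\partial(x,c)=2$, and either $c=a$ or $c\to y$.
\end{proof}

\begin{lem}\label{red}
Let $H$ be either
\begin{enumerate}
\setlength{\itemsep}{0pt}
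\item[\rm(a)] a necklace with at least three centres, or
\item[\rm(b)] the union of two gadgets, on different pairs of centres, that have a common leaf.
\end{enumerate}
If $H$ has $h+1$ centres, then it has a strong orientation in which
\begin{equation}\label{cheap}
\partial(u,v)\le\tfrac72h+w(u)+w(v)\qquad\text{for all }u,v\in V(H).
\end{equation}
\end{lem}

\begin{proof}
(a) Direct the edges between beads as $t_i\to s_{i+1}$, with indices taken cyclically, and direct each path bead from $s_i$ to $t_i$. Orient each triangle bead strongly with $f(t_i)\to t_i$, and each gadget bead by Lemma~\ref{gadget} with $a=t_i$. The result is strong, and each centre of a bead $B_i$ reaches $t_i$ in at most $|V(B_i)|-2$ steps.

Since $H$ has $3h+3$ vertices, every distance is at most $3h+2$. Two centres in the same bead are at distance at most $4$. From a centre we can reach a centre in another bead by a path around the necklace that misses a vertex of the first bead, and so has length at most $3h+1$. As $h\ge2$, we have $3h+1\le\frac72h$, and \eqref{cheap} follows.

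(b) The common leaf $a$ belongs to a common centre $y$. Let the gadgets be $\Gamma$ on $\{x,y\}$ and $\Gamma'$ on $\{x',y\}$; here $h=2$. Orient both by Lemma~\ref{gadget}, with $y\to a$. The orientations agree on common edges: besides $ya$, these can only be the spoke $a'y$ of a second common leaf and the edge $aa'$, and in both gadgets $a'\to y$ and $a\to a'$ are forced.

If $u,v$ lie in one gadget, then $\partial(u,v)\le5$. If both are leaves, then $\partial(u,v)\le9$, since $H$ has at most ten vertices. By symmetry it remains to take $u\in V(\Gamma)$ and $v\in V(\Gamma')$ with $u=x$ or $v=x'$. We have $\partial(y,x')\le4$ within $\Gamma'$, where $a$ is the only out-neighbour of $y$, so $\partial(a,x')\le3$. Since $x$ reaches $y$ or $a$ in at most three steps,
\[
\partial(x,x')\le3+4,\qquad \partial(x,v)\le3+5,\qquad \partial(u,x')\le\partial(u,a)+\partial(a,x')\le5+3 .
\]
These are the bounds required by \eqref{cheap}.
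\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $r=|D|$ that every standard pair $(G,D)$ has an orientation with
\begin{equation}\label{goal}
\partial(u,v)\le\tfrac72(r-1)+\tfrac12+2w(u)+2w(v)\qquad\text{for all }u,v\in V(G).
\end{equation}
For $r=\gamma$ this gives diameter at most $\lfloor\frac72\gamma+1\rfloor=\lceil\frac{7\gamma+1}{2}\rceil$. The matching lower bound for $G_\gamma$ was shown in Section~1.

\medskip
\noindent\textbf{Case 1.} \emph{$G$ has a subgraph $H$ as in Lemma~\ref{red}.}

Subdivide once every edge from a leaf in $H$ to a vertex outside $H$. Then contract $H$ to a new centre $z$ and delete loops. Every leaf in $H$ has its centre in $H$, so the result $G'$ is simple and forms a standard pair with $r-h$ centres. Orient $G'$ by induction. Each subdivided edge becomes a directed path, so this orients all edges of $G$ with an end outside $H$. Orient $H$ by Lemma~\ref{red}, and any remaining edges arbitrarily.

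Let $u,v\in V(G)$ have images $u',v'$ in $G'$, and let $P$ be a shortest directed $u'$--$v'$ path in $G'$. If $P$ avoids $z$, it is a path of $G$. Otherwise it gives directed paths in $G$ from $u$ to some $p\in V(H)$ and from some $q\in V(H)$ to $v$. Join $p$ to $q$ inside $H$ in at most $\frac72h+w(p)+w(q)$ steps.

If $u\notin V(H)$, undoing the subdivision shortens the first path by $w(p)$, which cancels that term. If $u\in V(H)$, then $p=u$ and $w(u')=0$, so $w(p)\le2w(u)-2w(u')$. The same holds for $q$ and $v$. In all cases
\[
\partial(u,v)\le|E(P)|+\tfrac72h+2\bigl(w(u)-w(u')\bigr)+2\bigl(w(v)-w(v')\bigr),
\]
and \eqref{goal} for $G'$ gives \eqref{goal} for $G$.

\medskip
\noindent\textbf{Case 2.} \emph{$G$ has no such subgraph.} This includes the case $r=1$.

By Lemma~\ref{structure}, $\mathcal G$ has a spanning tree $T$. Choose a gadget for each edge of $T$, and let $H$ be the union of $D$ and these gadgets. No two of them share a leaf, so they are edge-disjoint. Colour $T$ properly black and white, and orient each gadget strongly so that the distance from its black centre to its white centre is $3$.

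A vertex of $H$ corresponds to a vertex of $T$ if it is a centre, and to an edge of $T$ if it is a leaf. Given distinct $u,v\in V(H)$, let $x_0\cdots x_\ell$ be the shortest path of $T$ containing the two corresponding objects, starting at the end given by $u$. Crossing its gadgets costs alternately $3$ and at most $4$, for a total of at most $\frac72\ell+\frac12$, where $\ell\le r-1$. If $u$ is a leaf, starting at $u$ instead of $x_0$ costs at most $2$ more, since distances in a gadget are at most $5$. The same applies to $v$. So \eqref{goal} holds on $V(H)$.

We extend the orientation, keeping the property that a leaf incident with an oriented edge has its spoke oriented. Let $u$ be a leaf whose spoke is not yet oriented. This spoke is not a bridge, so $u$ is adjacent to a leaf $v$. Of the three edges of the trail $f(u)\,u\,v\,f(v)$, only the last can already be oriented, so we can make it a directed trail in one direction or the other. Repeat until all spokes are oriented, and then orient the remaining edges arbitrarily.

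Every vertex outside $H$ now lies on a directed trail of length $3$ whose ends are centres. It therefore reaches a centre, and is reached from a centre, in at most two steps. Hence \eqref{goal} holds on all of $V(G)$.
\end{proof}

\section{Oriented strong diameter and domination number}

\begin{proof}[Proof of Theorem~\ref{main2}]
We show, by the same induction, that the orientation just constructed has strong diameter at most $7r-1$. Let $u,v\in V(G)$.

In Case 1, $H$ has at most $7h$ edges. For two gadgets this is clear, as each has at most seven edges. In a necklace, a bead and the edge following it have at most four edges per centre, and $4(h+1)\le7h$. Take a strong subdigraph of $G'$ that contains $u',v'$ and has at most $7(r-h)-1$ arcs. If it avoids $z$, it lies in $G$. Otherwise undo the subdivisions and replace $z$ by $H$. This gives a strong subdigraph of $G$ that contains $u,v$ and has at most $7r-1$ arcs.

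In Case 2, $H$ is strong and has at most $7(r-1)$ arcs. Adding at most two of the directed trails of length $3$ gives a strong subdigraph that contains $u,v$ and has at most $7r-1$ arcs.

For sharpness, take any strong orientation of $G_\gamma$ and a vertex of degree two in each end triangle. A strong subdigraph containing both vertices uses an arc of every block. It therefore contains every block, and so has $7(\gamma-1)+6=7\gamma-1$ arcs.
\end{proof}

\section{Concluding Remarks}

The proof yields a single orientation that satisfies both bounds. The hypothesis that $G$ is simple enters through \eqref{small}, and it cannot be dropped. In each kite of $G_\gamma$, replace the cycle $xaba'x$ by the triangle $xaa'x$ and two parallel edges $ab$. A round trip between consecutive centres then has length $8$, so the resulting multigraph has domination number $\gamma$ and oriented diameter at least $4\gamma$. This exceeds the bound of Theorem~\ref{main} for every $\gamma\ge3$.

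Wang and Chen \cite{WC} also ask whether the coefficients in both theorems can be lowered to $3$ for $2$-connected graphs. Our argument does not decide this, because the contraction in Case~1 need not preserve $2$-connectivity.

\end{document}
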